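\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sE}{\mathcal E}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Supermartingale shadow couplings: an envelope argument]{Supermartingale shadow couplings:\\ an envelope argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ and $\nu$ be probability measures on $\R$ in convex-decreasing order. Bayraktar, Deng and Norgilas (Bernoulli 30, 2024) showed that the lifted decreasing supermartingale coupling of $\mu$ and $\nu$ is carried by the graphs of two functions, which can be read off a family of convex hulls. We give a short and self-contained proof of this theorem, and of the existence and uniqueness of the shadow coupling for an arbitrary lift.

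The proof differentiates the convex hulls in the lifting parameter by means of the envelope theorem. It uses no prior result on shadow measures and no approximation of the marginals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In classical optimal transport, Brenier's theorem \cite{Brenier} places the optimal coupling for the quadratic cost on the graph of a single function. Under a martingale constraint mass has to split, and on the real line two graphs take the place of one. This was proved for the left-curtain coupling by Beiglb\"ock and Juillet \cite{BJ16}. The two functions were constructed by Henry-Labord\`ere and Touzi \cite{HT} under regularity assumptions, and by Hobson and Norgilas \cite{HN} for general marginals.

A supermartingale coupling of $\mu$ and $\nu$ exists exactly when $\mu\leq_{cd}\nu$, that is, when the measures are in convex-decreasing order (Strassen \cite{Strassen}). Nutz and Stebegg \cite{NS} singled out two such couplings. One of them, the \textit{decreasing} coupling $\pi^D$, sends every upper tail of $\mu$ to its \textit{shadow} in $\nu$. The main theorem of Bayraktar, Deng and Norgilas \cite[Theorem 6.1]{BDN} describes $\pi^D$ explicitly: the mass at the $(1-u)$-quantile of $\mu$ moves to at most two points $R(u)$ and $S(u)$, the ends of a linear piece of a certain convex hull. Our purpose is to give a simpler proof of this theorem.

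The proof in \cite{BDN} follows the scheme devised for martingales by Beiglb\"ock and Juillet \cite{BJ21}. It starts from the existence and associativity of shadows \cite{NS} and from the formula for their potentials \cite{BHN,BDN23}. It then extends Juillet's stability estimate \cite{Juillet} to supermartingales, and uses it to differentiate a curve of shadows by reduction to atomic measures. Uniqueness comes from the decomposition into irreducible components. For the left-curtain coupling, Hobson and Norgilas \cite{HN} instead verify the marginals directly, after studying the regularity of the supporting functions. Related work includes the barrier description of shadows by Br\"uckerhoff and Huesmann \cite{BH}, and the extension to unordered marginals by Bayraktar and Norgilas \cite{BN}, who also establish associativity first.

We replace these steps by one observation. Let $\mu_u$ be the part of $\mu$ transported by time $u$, let $P_\eta$ denote the put potential of a measure $\eta$, and let $h_u$ be the convex hull of $f_u=P_\nu-P_{\mu_u}$. Write $I_{T(u)}$ for linear interpolation on the set $T(u)=\supp h_u''$. Then
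\[
h_v\leq I_{T(u)}f_v\quad\text{for all }v,\qquad\text{with equality for }v=u.
\]
Hence the two sides have the same derivative in $v$ at $v=u$. We may therefore differentiate $h_u$ as if $T(u)$ did not move, and no regularity of $T$, $R$ or $S$ is needed beyond measurability. The derivative is minus the potential of the proposed transition law, and integrating in $u$ gives the second marginal. The existence of shadows, their potential formula and Strassen's theorem on $\R$ all come out as consequences.

The differentiation device is the envelope theorem of parametric optimisation; see Milgrom and Segal \cite{MS}. The link between interpolating a potential and sweeping out mass is due to Chacon and Walsh \cite{CW}, and the transition kernel to Kellerer \cite{Kellerer}. Lifts come from \cite{BJ21}, the convex hull description of shadows from \cite{BHN,BDN23}, and the idea of reading $R$ and $S$ off the hull from \cite{HN}. Our contribution is the proof, in particular the use of the envelope argument in Proposition~\ref{prop:envelope}, which we have not seen in this literature.

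Section~\ref{sec:prelims} contains the definitions and two elementary lemmas. Section~\ref{sec:existence} proves existence and uniqueness of lifted shadow couplings (Theorem~\ref{thm:lifted}), and Section~\ref{sec:geometric} specialises to $\pi^D$ (Theorem~\ref{thm:main}). The appendix is not needed for either theorem. It recovers the stability estimate and the martingale points of \cite{BDN}. Results of \cite{BDN} are numbered as in the arXiv version of July 2022.

\section{Preliminaries}\label{sec:prelims}

\subsection{Potentials, stochastic orders and shadows}
Let $\sM$ be the set of finite measures on $\R$ with a finite first moment, and $\sP$ the set of probability measures in $\sM$. For $\eta\in\sM$ put $\overline\eta=\int x\,\eta(dx)$ and
\[
P_\eta(k)=\int(k-x)^+\eta(dx),\qquad C_\eta(k)=\int(x-k)^+\eta(dx),
\]
so that $C_\eta(k)-P_\eta(k)=\overline\eta-\eta(\R)k$. For any measure $\eta$ such that $P_\eta$ is finite, $P_\eta$ is convex, $P_\eta(-\infty)=0$, and $P_\eta''=\eta$ in the sense of distributions.

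We write $\eta\leq_{cd}\theta$ if $\int\varphi\,d\eta\leq\int\varphi\,d\theta$ for all convex non-increasing $\varphi:\R\to\R$. It is classical that, for $\eta,\theta\in\sM$,
\begin{equation}\label{eq:cd}
\eta\leq_{cd}\theta\quad\Longleftrightarrow\quad\eta(\R)=\theta(\R)\text{ and }P_\eta\leq P_\theta.
\end{equation}
(The conditions on the right give $\overline\eta\geq\overline\theta$ as $k\to\infty$, and each $\varphi$ is an increasing limit of functions $a-bx+\sum_{i\leq n}c_i(k_i-x)^+$ with $b,c_i\geq0$.) Testing only against non-negative such $\varphi$ defines the weaker order $\eta\leq_{pcd}\theta$. It still implies $\eta(\R)\leq\theta(\R)$ and $P_\eta\leq P_\theta$.

\begin{defn}
The \textit{shadow} $S^\nu(\eta)$ of $\eta$ in $\nu$ is the least element, with respect to $\leq_{cd}$, of the set $\{\theta\in\sM:\eta\leq_{cd}\theta\leq\nu\}$.
\end{defn}

There is at most one least element, by \eqref{eq:cd}. We do not assume that it exists.

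\subsection{Lifted couplings}
A \textit{lift} of a measure $\mu\in\sM$ of mass $m$ is a measure $\hat\mu(du,dx)=du\,\hat\mu_u(dx)$ on $[0,m]\times\R$ whose marginals are Lebesgue measure and $\mu$. We set $\mu_u=\hat\mu([0,u]\times\cdot)$.

\begin{defn}
A \textit{lifted shadow coupling} of $\hat\mu$ and $\nu$ is a measure $\hat\pi=\hat\mu(du,dx)\,\theta_{u,x}(dy)$ such that $\theta_{u,x}\in\sP$ has mean at most $x$ for $\hat\mu$-a.e.\ $(u,x)$, and
\[
\hat\pi([0,u]\times\R\times\cdot)=S^\nu(\mu_u)\quad\text{for all }u\in[0,m].
\]
\end{defn}

If $m=\nu(\R)$, the last marginal of $\hat\pi$ is a submeasure of $\nu$ of full mass, and so equals $\nu$.

\subsection{Convex hull and interpolation}
Let $f^c$ denote the largest convex minorant of $f$. For a convex function $g$, the set $\supp g''$ consists of the points that have no neighbourhood on which $g$ is affine.

\begin{lemma}\label{lem:contact}
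If $f:\R\to\R$ is continuous and $f^c$ is finite, then $f^c=f$ on $\supp(f^c)''$.
\end{lemma}
\begin{proof}
If $f^c(k)<f(k)$, then $\max f^c<\min f$ on a small interval around $k$. Replacing $f^c$ by its chord on this interval gives a convex minorant of $f$ that dominates $f^c$. So $f^c$ is affine there.
\end{proof}

For $c\leq x\leq d$, let $\chi_{c,x,d}$ be the probability measure on $\{c,d\}$ with mean $x$. We allow one infinite endpoint, and set $\chi_{c,x,\infty}=\delta_c$ and $\chi_{-\infty,x,d}=\delta_d$. Note that $\chi_{c,x,d}=\delta_x$ whenever $c=x$ or $d=x$. For a non-empty closed set $T\subseteq\R$, the \textit{Kellerer dilation} is
\[
D_T(x,\cdot)=\chi_{x_T^-,x,x_T^+},\qquad x_T^-=\sup(T\cap(-\infty,x]),\quad x_T^+=\inf(T\cap[x,\infty)),
\]
where $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. It is concentrated on $T$, and has mean $x\wedge\sup T$ if $x\geq\inf T$.

For functions $g:\R\to\R$ with a finite asymptotic slope $\sigma(g)=\lim_{k\to\infty}g(k)/k$, define
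\begin{equation}\label{eq:I}
I_Tg(k)=\int g(y)\,D_T(k,dy)+\sigma(g)\,(k-\sup T)^+.
\end{equation}
Thus $I_Tg$ agrees with $g$ on $T$ and interpolates linearly across the bounded gaps of $T$. It is constant to the left of $\inf T$ and has slope $\sigma(g)$ to the right of $\sup T$.

\begin{lemma}\label{lem:I}
Let $T\subseteq\R$ be non-empty and closed.
\begin{enumerate}
\item[(i)] $I_T$ is linear and order preserving, and $I_Tg$ depends only on $g|_T$ and $\sigma(g)$.
\item[(ii)] If $g$ is convex and $g(-\infty)=0$, then $g\leq I_Tg$, with equality if $\supp g''\subseteq T$.
\item[(iii)] $I_TP_{\delta_x}=P_{D_T(x,\cdot)}+(\inf T-x)^+$ for every $x\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is clear from \eqref{eq:I}. In (ii), $g$ lies below its chords and its slopes belong to $[0,\sigma(g)]$, which gives the inequality. If $\supp g''\subseteq T$, then $g$ is affine on each component of $\R\setminus T$, with slope $0$ to the left of $\inf T$ and $\sigma(g)$ to the right of $\sup T$. This gives equality.

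By (ii), $I_T$ fixes the right-hand side of (iii). That function has asymptotic slope $1$, as does $P_{\delta_x}$, so by (i) it suffices to check that
\[
(k-x)^+=\int(k-y)^+D_T(x,dy)+(\inf T-x)^+,\qquad k\in T.
\]
For $x<\inf T$ both sides equal $k-x$, and for $x>\sup T$ both vanish. In the remaining case $D_T(x,\cdot)$ has mean $x$, and $y\mapsto(k-y)^+$ is affine on $[x_T^-,x_T^+]$.
\end{proof}

\section{Existence and uniqueness of lifted shadow couplings}\label{sec:existence}

Fix $\nu\in\sP$, a measure $\mu\leq_{pcd}\nu$ in $\sM$ of mass $m\in(0,1]$, and a lift $\hat\mu$ of $\mu$. (Only $m=1$ is needed for $\pi^D$.) For $u\in[0,m]$ put
\[
f_u=P_\nu-P_{\mu_u},\qquad h_u=f_u^c,\qquad T(u)=\supp h_u''.
\]
Let $M=\int|x|\,(\mu+\nu)(dx)$. Since $P_{\mu_u}\leq P_\mu\leq P_\nu$ and $|(k-x)^+-k^+|\leq|x|$, we have
\begin{equation}\label{eq:bounds}
\big((1-u)k^+-M\big)^+\leq h_u(k)\leq f_u(k)\leq P_\nu(k)\wedge\big((1-u)k^++M\big).
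\end{equation}
Here the lower bound passes from $f_u$ to $h_u$ because it is convex. Thus $h_u(-\infty)=0$ and $\sigma(h_u)=\sigma(f_u)=1-u$. In particular, for $u<m$ the function $h_u$ is not affine, so $T(u)\neq\emptyset$.

The maps $(u,x)\mapsto x^\pm_{T(u)}$ are Borel. Indeed, $T(u)$ misses $(a,b)$ if and only if $h_u(a)+h_u(b)=2h_u(\frac{a+b}2)$, which is a Borel condition on $u$ because $h_u$ is monotone in $u$. The points $x^\pm_{T(u)}$ are the supremum and infimum of the countable set formed by $x$ and the endpoints of those rational intervals $(a,b)\ni x$ that miss $T(u)$.

The following theorem contains \cite[Theorem 4.1]{BDN}; see also Remark~\ref{rem:derivative}.

\begin{theorem}\label{thm:lifted}
For every $u\in[0,m]$ the shadow $S^\nu(\mu_u)$ exists and has potential $P_\nu-h_u$, so that $T(u)=\supp(\nu-S^\nu(\mu_u))$. There is exactly one lifted shadow coupling of $\hat\mu$ and $\nu$, namely
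\begin{equation}\label{eq:pi}
\hat\pi(du,dx,dy)=\hat\mu(du,dx)\,D_{T(u)}(x,dy).
\end{equation}
Moreover, $x\geq\inf T(u)$ for $\hat\mu$-a.e.\ $(u,x)$.
\end{theorem}

We deduce the theorem from a single identity, which is proved afterwards.

\begin{proposition}\label{prop:envelope}
For all $k\in\R$ and $u\in[0,m]$,
\begin{equation}\label{eq:key}
P_\nu(k)-h_u(k)=\int_{[0,u]\times\R}I_{T(t)}P_{\delta_x}(k)\,\hat\mu(dt,dx).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lifted}]
\textit{Existence.} Define $\hat\pi$ by \eqref{eq:pi} and let $\nu_u=\hat\pi([0,u]\times\R\times\cdot)$, a measure of mass $u$. By \eqref{eq:key} and Lemma~\ref{lem:I}(iii),
\[
P_\nu(k)-h_u(k)=P_{\nu_u}(k)+\int_{[0,u]\times\R}(\inf T(t)-x)^+\,\hat\mu(dt,dx).
\]
Letting $k\to-\infty$ shows that the last integral vanishes. So $x\geq\inf T(t)$ for $\hat\mu$-a.e.\ $(t,x)$, the kernel of $\hat\pi$ has mean at most $x$, and $P_{\nu_u}=P_\nu-h_u$.

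Since $h_u$ is convex, $\nu_u\leq\nu$. Since $h_u\leq f_u$, we have $P_{\mu_u}\leq P_{\nu_u}$, so $\mu_u\leq_{cd}\nu_u$. Finally, if $\mu_u\leq_{cd}\theta\leq\nu$, then $P_\nu-P_\theta$ is a convex minorant of $f_u$ and hence lies below $h_u$. This says that $P_{\nu_u}\leq P_\theta$, so $\nu_u\leq_{cd}\theta$. Therefore $\nu_u=S^\nu(\mu_u)$.

\textit{Uniqueness.} Let $\hat\mu(du,dx)\theta_{u,x}(dy)$ be any lifted shadow coupling. It has the same $(u,y)$-marginal as $\hat\pi$, because the two marginals agree on all sets $[0,u]\times B$. So it is concentrated on the Borel set $\{y\in T(u)\}$, and $\theta_{u,x}(T(u))=1$ for $\hat\mu$-a.e.\ $(u,x)$. Jensen's inequality gives $P_{\theta_{u,x}}\geq P_{\delta_x}$, and then Lemma~\ref{lem:I} gives
\[
P_{\theta_{u,x}}=I_{T(u)}P_{\theta_{u,x}}\geq I_{T(u)}P_{\delta_x}\geq P_{D_{T(u)}(x,\cdot)}.
\]
At each point $k$, the two extreme terms have the same $\hat\mu$-integral, namely $P_{\nu_m}(k)$. So for $\hat\mu$-a.e.\ $(u,x)$ they agree at all rational $k$, and thus $\theta_{u,x}=D_{T(u)}(x,\cdot)$.
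\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
1. \textit{Absolute continuity.} Let $u<v<m$, and put $\varepsilon=\frac{v-u}{1-u}<1$ and $a=\int_u^v\int|x|\,\hat\mu_t(dx)\,dt$. By \eqref{eq:bounds}, for all $k$,
\[
f_u(k)-f_v(k)=P_{\mu_v-\mu_u}(k)\leq(v-u)k^++a\leq\varepsilon\big(f_u(k)+M\big)+a.
\]
Thus $(1-\varepsilon)f_u-\varepsilon M-a\leq f_v\leq f_u$. Taking convex hulls, we get
\[
0\leq h_u-h_v\leq\varepsilon(P_\nu+M)+a.
\]
So, for each $k$, the map $u\mapsto h_u(k)$ is absolutely continuous on compact subintervals of $[0,m)$.

2. \textit{The derivative.} For a.e.\ $u\in(0,m)$ we have $\hat\mu_u\in\sP$ and
\begin{equation}\label{eq:df}
\partial_vf_v(y)\big|_{v=u}=-P_{\hat\mu_u}(y)\quad\text{for all }y\in\R.
\end{equation}
Indeed, Lebesgue's differentiation theorem gives this for all rational $y$, and the difference quotients are $1$-Lipschitz in $y$. Fix $k$, and fix such a $u$ at which $v\mapsto h_v(k)$ is also differentiable. By Lemma~\ref{lem:I}(i) and (ii),
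\[
h_v(k)\leq I_{T(u)}h_v(k)\leq I_{T(u)}f_v(k),\qquad v\in[0,m].
\]
For $v=u$ both inequalities are equalities: the first because $T(u)=\supp h_u''$, and the second because $h_u=f_u$ on $T(u)$ (Lemma~\ref{lem:contact}) and $\sigma(h_u)=\sigma(f_u)$. Hence $v\mapsto I_{T(u)}f_v(k)-h_v(k)$ has a minimum at $v=u$.

By \eqref{eq:I}, $I_{T(u)}g(k)=\alpha g(y)+(1-\alpha)g(z)+\beta\sigma(g)$ for some numbers $\alpha,\beta,y,z$ that depend only on $u$ and $k$. Using \eqref{eq:df} and $\sigma(f_v)=1-v$, the first-order condition at the minimum reads
\[
-\partial_vh_v(k)\big|_{v=u}=\alpha P_{\hat\mu_u}(y)+(1-\alpha)P_{\hat\mu_u}(z)+\beta=\int I_{T(u)}P_{\delta_x}(k)\,\hat\mu_u(dx).
\]

3. \textit{Integration.} Since $h_0=P_\nu$, Steps 1 and 2 prove \eqref{eq:key} for $u<m$. As $u\uparrow m$, the functions $h_u$ decrease to a convex function lying between $h_m$ and $f_m$, which must be $h_m$. The case $u=m$ follows by monotone convergence.
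\end{proof}

\section{The geometric construction of $\pi^D$}\label{sec:geometric}

Let $\mu,\nu\in\sP$ with $\mu\leq_{cd}\nu$. In contrast to \cite[Section 6]{BDN}, we assume neither $\overline\nu<\overline\mu$ nor irreducibility.

\begin{defn}[Nutz and Stebegg \cite{NS}]\label{def:piD}
The \textit{decreasing supermartingale coupling} is the coupling $\pi^D(dx,dy)=\mu(dx)\pi_x(dy)$ of $\mu$ and $\nu$ such that $\overline{\pi_x}\leq x$ for $\mu$-a.e.\ $x$, and
\[
\pi^D([x,\infty)\times\cdot)=S^\nu(\mu|_{[x,\infty)})\quad\text{for all }x\in\R.
\]
\end{defn}

At most one measure satisfies the displayed condition. Equivalent descriptions of $\pi^D$, by optimality and by monotonicity of the support, are given in \cite{NS}; we do not need them.

Let $G$ be the right-continuous quantile function of $\mu$, and take the lift $\hat\mu^D(du,dx)=du\,\delta_{G(1-u)}(dx)$. Then $\mu_u$ is the rightmost part of $\mu$ of mass $u$. For $u\in(0,1)$ define, as in \cite{BDN},
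\[
\sE_u=P_\nu-P_\mu+C_\mu-C_{\mu_u}.
\]
Let $L_u$ be the supporting line of $\sE_u^c$ at $G(1-u)$ whose slope is the right derivative there, and set
\[
R(u)=\inf\{k\leq G(1-u):\sE_u^c(k)=L_u(k)\},\qquad S(u)=\sup\{k\geq G(1-u):\sE_u^c(k)=L_u(k)\}.
\]

\begin{theorem}[{\cite[Theorem 6.1]{BDN}}]\label{thm:main}
The measure
\[
\hat\pi^{R,S}(du,dx,dy)=du\,\delta_{G(1-u)}(dx)\,\chi_{R(u),G(1-u),S(u)}(dy)
\]
is the unique lifted shadow coupling of $\hat\mu^D$ and $\nu$. Its $(x,y)$-marginal is $\pi^D$.
\end{theorem}
\begin{proof}
Fix $u\in(0,1)$ and let $x=G(1-u)$. The difference $\sE_u-f_u=C_{\mu-\mu_u}-P_{\mu-\mu_u}$ is affine, so $R(u)$ and $S(u)$ do not change if $\sE_u^c$ is replaced by $h_u$. If $x\notin T(u)$, then $(R(u),S(u))$ is the largest open interval around $x$ on which $h_u$ is affine, which is $(x^-_{T(u)},x^+_{T(u)})$. If $x\in T(u)$, then $h_u$ is affine on no neighbourhood of $x$, so $R(u)=x$ or $S(u)=x$. In both cases $\chi_{R(u),x,S(u)}=D_{T(u)}(x,\cdot)$, and Theorem~\ref{thm:lifted} gives the first claim.

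The $(x,y)$-marginal $\pi$ of $\hat\pi^{R,S}$ is therefore a supermartingale coupling of $\mu$ and $\nu$. Given $x\in\R$, put $u=\mu([x,\infty))$. The set $\{t:G(1-t)\geq x\}$ coincides with $[0,u]$ up to endpoints. Hence $\mu_u=\mu|_{[x,\infty)}$ and
\[
\pi([x,\infty)\times\cdot)=\hat\pi^{R,S}([0,u]\times\R\times\cdot)=S^\nu(\mu|_{[x,\infty)}).
\]
So $\pi=\pi^D$.
\end{proof}

\begin{remark}
If $\mu$ has no atoms, then $u=\mu([x,\infty))$ at $x=G(1-u)$. The lift can then be dropped, and $\pi^D$ itself is concentrated on the graphs of $x\mapsto R(\mu([x,\infty)))$ and $x\mapsto S(\mu([x,\infty)))$.
\end{remark}

\appendix
\section{Stability and martingale points}

Nothing in this appendix was used above. For measures of equal mass, let $W(\eta,\tilde\eta)=\|(P_\eta-P_{\tilde\eta})'\|_{L^1(\R)}$ be the Wasserstein-1 distance.

\begin{proposition}[{\cite[Theorem 3.1]{BDN}}]
Let $\mu\leq_{pcd}\nu$ and $\tilde\mu\leq_{pcd}\tilde\nu$ be measures in $\sM$ with $\mu(\R)=\tilde\mu(\R)$ and $\nu(\R)=\tilde\nu(\R)$. Then
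\[
W(S^\nu(\mu),S^{\tilde\nu}(\tilde\mu))\leq W(\mu,\tilde\mu)+2W(\nu,\tilde\nu).
\]
\end{proposition}
\begin{proof}
We may assume that $\nu(\R)=1$ and $\mu\neq0$. Put $f=P_\nu-P_\mu$ and $g=P_{\tilde\nu}-P_{\tilde\mu}$. By Theorem~\ref{thm:lifted}, applied with any lifts and $u=m$, the two shadows have potentials $P_\nu-f^c$ and $P_{\tilde\nu}-g^c$. By the triangle inequality it is enough to show that
\begin{equation}\label{eq:contraction}
\|(f^c-g^c)'\|_{L^1}\leq\|(f-g)'\|_{L^1}.
\end{equation}
On a bounded interval this contraction property is known (see Natile and Savar\'e \cite{NaSa}), and Jourdain, Margheriti and Pammer \cite{JMP} use it for Wasserstein projections. We give a direct proof on $\R$.

The set $O=\{(f^c)'_->(g^c)'_+\}$ is open, by semicontinuity of the one-sided derivatives. Let $(a,b)$ be one of its components. If $a$ is finite, then $f^c$ is not affine near $a$, since otherwise $a\in O$ by monotonicity of $(g^c)'_+$. Likewise, if $b$ is finite, then $g^c$ is not affine near $b$. If $a=-\infty$, then $f-f^c\to0$ there. If $b=\infty$, then $(g^c)'_+<\sigma(f^c)=\sigma(g^c)$ on $(a,\infty)$, so $\supp(g^c)''$ is unbounded above.

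In all cases, Lemma~\ref{lem:contact} provides real numbers $a_n\to a$ and $b_n\to b$ in $[a,b]$ with $(f-f^c)(a_n)\to0$ and $g^c(b_n)=g(b_n)$. Since $f^c\leq f$ and $g^c\leq g$,
\[
\int_{a_n}^{b_n}(f^c-g^c)'\leq\int_{a_n}^{b_n}(f-g)'+(f-f^c)(a_n).
\]
Letting $n\to\infty$ and summing over components gives $\int_O|(f^c-g^c)'|\leq\int_O|(f-g)'|$. The same holds on the disjoint set obtained by exchanging $f$ and $g$. Off these two sets $(f^c-g^c)'=0$ a.e., and \eqref{eq:contraction} follows.
\end{proof}

For the rest of the appendix we return to the setting of Section~\ref{sec:existence}, with $\nu_u=S^\nu(\mu_u)$.

\begin{proposition}[{\cite[Proposition 5.1]{BDN}}]
Let $c(u)=\sup_k\{C_{\mu_u}(k)-C_\nu(k)\}$. Up to null sets, $\{u:c'(u)=0\}$ is the largest Borel set $B$ such that $\hat\pi|_{B\times\R^2}$ is a martingale.
\end{proposition}
\begin{proof}
A function and its convex hull have the same infimum. We apply this to
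\[
f_u(k)-(1-u)k=C_\nu(k)-C_{\mu_u}(k)+\overline{\mu_u}-\overline\nu,
\]
whose convex hull is $h_u(k)-(1-u)k=C_{\nu-\nu_u}(k)+\overline{\nu_u}-\overline\nu$. The result is $c(u)=\overline{\mu_u}-\overline{\nu_u}$. By \eqref{eq:pi}, it follows that $c'(u)=\int(x-\sup T(u))^+\hat\mu_u(dx)$ for a.e.\ $u$. The integrand is the amount by which the mean of the kernel falls short of $x$, and the claim follows.
\end{proof}

\begin{remark}\label{rem:derivative}
Formula \eqref{eq:pi} says that $\nu_u=\int_0^u\hat\mu_tD_{T(t)}\,dt$. As in \cite{BDN}, this can be differentiated from the right at every $u<m$ at which $\eta_\varepsilon=(\mu_{u+\varepsilon}-\mu_u)/\varepsilon$ converges in $W$ to some $\eta$ as $\varepsilon\downarrow0$.

To see this, note that $\nu-\nu_t\uparrow\nu-\nu_u$ as $t\downarrow u$, so the sets $T(t)$ increase to a dense subset of $T(u)$. Let $\varphi$ be $1$-Lipschitz. The interpolants $\varphi_t(x)=\int\varphi(y)\,D_{T(t)}(x,dy)$ are $1$-Lipschitz, and they converge to $\varphi_u$ on $T(u)$ and hence on its gaps. So the $2$-Lipschitz functions $\omega_\varepsilon=\sup_{u<t\leq u+\varepsilon}|\varphi_t-\varphi_u|$ decrease to $0$, and
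\[
\Big|\frac1\varepsilon\int\varphi\,d(\nu_{u+\varepsilon}-\nu_u)-\int\varphi_u\,d\eta\Big|\leq\int\omega_\varepsilon\,d\eta+3W(\eta_\varepsilon,\eta)\longrightarrow0.
\]
Thus $(\nu_{u+\varepsilon}-\nu_u)/\varepsilon\to\eta D_{T(u)}$ in $W$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BDN23} E.~Bayraktar, S.~Deng and D.~Norgilas. A potential-based construction of the increasing supermartingale coupling. \textit{Ann. Appl. Probab.} 33 (2023), 3803--3834.
\bibitem{BDN} E.~Bayraktar, S.~Deng and D.~Norgilas. Supermartingale shadow couplings: the decreasing case. \textit{Bernoulli} 30(1) (2024). arXiv:2207.11732.
\bibitem{BN} E.~Bayraktar and D.~Norgilas. Generalizing super/sub MOT using weak $L^1$ transport. arXiv:2407.13002.
\bibitem{BHN} M.~Beiglb\"ock, D.~Hobson and D.~Norgilas. The potential of the shadow measure. \textit{Electron. Commun. Probab.} 27 (2022), 1--12.
\bibitem{BJ16} M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \textit{Ann. Probab.} 44 (2016), 42--106.
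\bibitem{BJ21} M.~Beiglb\"ock and N.~Juillet. Shadow couplings. \textit{Trans. Amer. Math. Soc.} 374 (2021), 4973--5002.
\bibitem{Brenier} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \textit{Comm. Pure Appl. Math.} 44 (1991), 375--417.
\bibitem{BH} M.~Br\"uckerhoff and M.~Huesmann. Shadows and barriers. arXiv:2103.03620.
\bibitem{CW} R.~V.~Chacon and J.~B.~Walsh. One-dimensional potential embedding. In \textit{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976, 19--23.
\bibitem{HT} P.~Henry-Labord\`ere and N.~Touzi. An explicit martingale version of the one-dimensional Brenier theorem. \textit{Finance Stoch.} 20 (2016), 635--668.
\bibitem{HN} D.~Hobson and D.~Norgilas. A construction of the left-curtain coupling. \textit{Electron. J. Probab.} 27 (2022). arXiv:2102.10549.
\bibitem{JMP} B.~Jourdain, W.~Margheriti and G.~Pammer. Lipschitz continuity of the Wasserstein projections in the convex order on the line. arXiv:2208.10635.
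\bibitem{Juillet} N.~Juillet. Stability of the shadow projection and the left-curtain coupling. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1823--1843.
\bibitem{Kellerer} H.~G.~Kellerer. Integraldarstellung von Dilationen. In \textit{Transactions of the Sixth Prague Conference on Information Theory, Statistical Decision Functions, Random Processes}, Academia, 1973, 341--374.
\bibitem{MS} P.~Milgrom and I.~Segal. Envelope theorems for arbitrary choice sets. \textit{Econometrica} 70 (2002), 583--601.
\bibitem{NaSa} L.~Natile and G.~Savar\'e. A Wasserstein approach to the one-dimensional sticky particle system. \textit{SIAM J. Math. Anal.} 41 (2009), 1340--1365.
\bibitem{NS} M.~Nutz and F.~Stebegg. Canonical supermartingale couplings. \textit{Ann. Probab.} 46 (2018), 3351--3398.
\bibitem{Strassen} V.~Strassen. The existence of probability measures with given marginals. \textit{Ann. Math. Statist.} 36 (1965), 423--439.
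\end{thebibliography}

\end{document}
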